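\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,hscale=0.72,vscale=0.77,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\bt}{\bar\theta}
\newcommand{\tY}{\tilde Y}
\newcommand{\tZ}{\tilde Z}
\DeclareMathOperator{\sgn}{sgn}
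\DeclareMathOperator{\Var}{Var}

\title{Sharp stability conditions for the Euler scheme for BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the largest factor by which the Euler scheme for Backward Stochastic Differential Equations (BSDEs) with a monotone driver can amplify a bounded perturbation of the terminal condition. The formula is exact in all dimensions, for every time grid, every law of the increments and every degree of implicitness. For the implicit scheme, and for all schemes in dimension one, it replaces the sufficient stability conditions of Chassagneux and Richou by a necessary and sufficient one. For the multidimensional pseudo-explicit scheme, we show that stability is strictly weaker than contractivity and give a bound that is sharp to second order in the time step. We then derive the exact A-stability thresholds for Brownian increments and for the trinomial tree.
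\end{abstract}

\maketitle

\noindent{\bf Key words:} BSDEs, Euler scheme, numerical stability, contractivity.

\noindent{\bf MSC Classification (2020):} 65C30, 65L20, 60H10.

\tableofcontents

\section{Introduction}

This paper is about the time steps for which the Euler scheme preserves the a priori bound of a BSDE. Given a $d$-dimensional Brownian motion $W$, consider the equation
\begin{equation}\label{eq BSDE}
\cY_t=\xi+\int_t^T f(\cY_s,\cZ_s)\,\ud s-\int_t^T\cZ_s\,\ud W_s,
\end{equation}
with unknown $(\cY,\cZ)$ valued in $\R^m\times\R^{m\times d}$, see \cite{PP,EPQ}. Suppose that $f(0,0)=0$, that $f$ is monotone in $y$ with constant $l\ge0$, and that it is Lipschitz in $y$ and $z$ with constants $K$ and $L$. If $m=1$, or if $L^2\le 2l$, then $|\cY_0|\le\|\xi\|_\infty$ for every horizon $T$, see \cite[Section 1.2]{CR}.

Chassagneux and Richou \cite{CR} call a scheme numerically stable when it inherits this bound. They study the Euler scheme of \cite{Zh,BT}, with time step $h$ and weights $H_i$, in its implicit ($\theta=1$) and pseudo-explicit ($\theta=0$) versions; see Definition \ref{de scheme} below. Their main results, \cite[Propositions 2.1 and 2.2]{CR}, state that each of the following conditions is sufficient:
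\begin{align}
\big(\sqrt{\Lambda}\,L+(1-\theta)\sqrt h\,K\big)^2&\le 2l &&(m\ge1),\label{eq CR multi}\\
h\Big[\frac{(1-\theta)^2K^2}{2l}+L\max_i\|H_i\|_\infty\Big]&\le1 &&(m=1).\label{eq CR uni}
\end{align}
Here $\Lambda$ bounds $h\E|H_i|^2$, so that $\Lambda=d$ for Brownian increments. For these increments, \eqref{eq CR multi} loses a factor $d$ compared with the BSDE, and \eqref{eq CR uni} never holds. The necessary conditions obtained in \cite{CR} by a Von Neumann analysis are far from both.

Later work has mostly dealt with drivers of polynomial growth in $y$. Lionnet \cite{Li} proves sup-norm bounds for the explicit scheme with truncated increments and adapted steps. He requires $hL\|H_i\|_\infty\le1/3$ when $m=1$, in which case he also obtains a contraction estimate, and $L^2\le l/4$ when $m\ge2$. Lionnet, dos Reis and Szpruch \cite{LRS1,LRS2} obtain comparison and mean-square stability for modified explicit schemes. All these conditions are sufficient ones.

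Our main result, Theorem \ref{th main}, gives the exact worst-case Lipschitz constant of the map $\xi\mapsto Y_0$ defined by the scheme, for all $m$, $d$, $\theta\in[0,1]$ and any number of steps. It has the following consequences.
\begin{itemize}
\item If $\theta=1$ or $m=1$, we obtain a necessary and sufficient condition for stability, for each step size and each law of the weights.
\item If $m\ge2$, the implicit scheme is A-stable if and only if $L^2\le2l$. This is the condition used for the BSDE itself, and it does not involve $d$.
\item If $m=1$ and $l>0$, small steps are always stable, with bounded or unbounded weights. With Brownian increments, the implicit scheme is A-stable if and only if $l\ge p^*L^2$, where $p^*\simeq0.2025$.
\end{itemize}
One case is not completely settled. If $\theta<1$ and $m\ge2$, our condition characterizes contractivity but is only sufficient for stability. For $\theta=0$, we prove in Section \ref{subse explicit} that it is not necessary, and we give a second bound which is sharp to second order in $h$ when $m\ge3$. We do not determine the exact set of stable steps in that case.

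\subsection{A motivating example}\label{subse motivation}
Take $m=d=1$, $f(y,z)=bz$ and $\xi=g(\cX_T)$, where
\[
\ud\cX_t=b\cX_t\,\ud W_t,\qquad \cX_0=1,\qquad g(x)=(-1)\vee x\wedge1 .
\]
The problem is Markovian, its coefficients are Lipschitz, and $|\cY_0|\le1$. We apply the Euler scheme with step $h=T/n$ to both equations. This gives $X_{i+1}=X_i(1+b\Delta W_i)$ and $Y_i=\E_i[(1+b\Delta W_i)Y_{i+1}]$. Since $xg(x)\ge|x|-\frac14$,
\begin{equation}\label{eq example}
Y_0=\E[X_ng(X_n)]\ge\big(\E|1+bW_h|\big)^n-\tfrac14 .
\end{equation}
For any $b\neq0$ and any fixed $h>0$, this grows exponentially with $T$. When $b=5$, $h=0.02$ and $T=10$, we have $\E|1+bW_h|\simeq1.0503$ and $Y_0>10^{10}$. Yet the Von Neumann condition $b^2h\le1$ of \cite[Section 3.1]{CR} is satisfied. Fourier modes therefore miss part of the instability. The quantity that detects it is the $L^1$ norm of the weight $1+b\Delta W_i$, and we shall see that this remains true for nonlinear systems.

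\subsection{Main assumptions}
We write $x\cdot y$ for the scalar product, $'$ for transposition and $(e_k)$ for the canonical basis of $\R^m$. The space $\R^{m\times d}$ carries the Euclidean product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. Operator norms are denoted by $\|\cdot\|$.

We fix $\theta\in[0,1]$, set $\bt=1-\theta$, and fix constants $0\le l<K$ and $L>0$. These are the constants $l^Y$, $L^Y$, $L^Z$ of \cite{CR}. Let $\cC$ be the class of continuous functions $f:\R^m\times\R^{m\times d}\to\R^m$ with $f(0,0)=0$ and
\begin{align*}
&(Hfmy)&(y-\tilde y)\cdot\big(f(y,z)-f(\tilde y,z)\big)&\le-l|y-\tilde y|^2,\\
&(HfLy)&|f(y,z)-f(\tilde y,z)|&\le K|y-\tilde y|,\\
&(HfLz)&|f(y,z)-f(y,\tilde z)|&\le L|z-\tilde z|.
\end{align*}
As in \cite{CR}, drivers are deterministic and do not depend on time. When $\theta=1$ we allow $K=\infty$, which removes $(HfLy)$. Every term with a factor $\bt$ is then zero.

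\subsection{Definitions: numerical stability and contractivity}
Let $(\cF_i)_{i\ge0}$ be a filtration with $\cF_0$ trivial, and write $\E_i=\E[\,\cdot\,|\cF_i]$. We are given time steps $h_i>0$ and $\R^d$-valued weights $H_i$, $i\geq0$. Each $H_i$ is $\cF_{i+1}$-measurable, is independent of $\cF_i$, and satisfies
\begin{equation}\label{eq H}
\E[H_i]=0,\qquad h_i\E[H_iH_i']=c_iI,\qquad c_i>0 .
\end{equation}
The constant $\Lambda$ in \eqref{eq CR multi} is an upper bound for $d\,c_i$.

\begin{Definition}\label{de scheme}
Let $f\in\cC$, $n\ge1$, and let $\xi$ be bounded and $\cF_n$-measurable. The scheme is given by $Y_n=\xi$ and, for $i<n$,
\[
Z_i=\E_i[Y_{i+1}H_i'],\qquad
Y_i=\E_i\big[Y_{i+1}+\theta h_if(Y_i,Z_i)+\bt h_if(Y_{i+1},Z_i)\big].
\]
\end{Definition}

The map $y\mapsto y-\theta h_if(y,z)$ is continuous and strongly monotone. It is therefore a bijection of $\R^m$, and its inverse is Lipschitz jointly in its argument and in $z$. Hence the scheme has a unique solution, which is bounded. We denote by $(\tY,\tZ)$ the solution for a second terminal condition $\tilde\xi$.

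\begin{Definition}\label{de stab}
Suppose that $h_i=h$, $c_i=c$ and $H_i$ has the law of $H$, for all $i$. The scheme is \emph{stable} if
\[
|Y_0|\le\|\xi\|_\infty
\]
for all $f\in\cC$, $n\geq1$ and $\xi$. It is \emph{contractive} if $|Y_0-\tY_0|\le\|\xi-\tilde\xi\|_\infty$ for all $f\in\cC$, $n\geq1$, $\xi$ and $\tilde\xi$. We say \emph{stable for $f$} when a single driver is considered.
\end{Definition}

\begin{Definition}\label{de A stab}
Suppose that $H=\zeta/\sqrt h$, where $\zeta$ has a fixed centered law with identity covariance. Following \cite{CR}, the scheme is \emph{numerically stable} if it is stable for all small enough $h$, and \emph{A-stable} if it is stable for all $h>0$.
\end{Definition}

Contractivity is the analogue of B-stability for ODEs \cite{Bu}. It implies stability, because $\tilde\xi=0$ gives $\tY=0$.

\section{Necessary and sufficient conditions for stability}

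For $h>0$, a unit vector $u\in\R^m$ and $x\in\R^m$, we set
\[
D_u=\{v\in\R^m:\ |v|\le K,\ v\cdot u\le-l\},\qquad
\Psi_{h,u}(x)=\max_{v\in D_u}|u+\bt hv+x| .
\]
The function $\Psi_{h,u}$ is $1$-Lipschitz, and $\Psi_{h,Ou}(Ox)=\Psi_{h,u}(x)$ for every orthogonal matrix $O$. We define the \emph{amplification factor}
\begin{equation}\label{eq rho}
\rho(h,H)=\frac1{1+\theta hl}\ \max_{B\in\R^{m\times d},\,|B|\le L}\ \E\big[\Psi_{h,u}(hBH)\big],
\end{equation}
which does not depend on $u$. For the implicit scheme, it reduces to
\begin{equation}\label{eq rho imp}
\rho(h,H)=\frac1{1+hl}\ \max_{|B|\le L}\ \E|e_1+hBH| .
\end{equation}
When $m=1$, we have $D_1=[-K,-l]$, and therefore
\begin{equation}\label{eq rho uni}
(1+\theta hl)\,\rho(h,H)=\bt h\frac{K-l}2+\max_{b\in\R^d,\,|b|\le L}\E|a+h\,b\cdot H|,
\qquad a:=1-\bt h\frac{K+l}2 .
\end{equation}

\subsection{Multidimensional case}

\begin{Theorem}\label{th main}
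Let $m,d\ge1$ and $\theta\in[0,1]$.
\begin{enumerate}[(i)]
\item For all $f\in\cC$, $n\ge1$ and bounded $\xi,\tilde\xi$,
\begin{equation}\label{eq main}
|Y_0-\tY_0|\le\Big(\prod_{i=0}^{n-1}\rho(h_i,H_i)\Big)\|\xi-\tilde\xi\|_\infty .
\end{equation}
\item There is a $C^\infty$ driver $f\in\cC$ for which, for every $n\ge1$, the constant in \eqref{eq main} cannot be lowered.
\item In the setting of Definition \ref{de stab}, the scheme is contractive if and only if $\rho(h,H)\le1$. If $\theta=1$ or $m=1$, it is stable if and only if $\rho(h,H)\le1$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
\begin{enumerate}[(i)]
\item Allowing a constant independent of $n$ in the definition of contractivity would change nothing. Either no perturbation is ever amplified, or the Lipschitz constant grows exponentially with $n$ for one fixed driver.
\item The upper bound comes from the classical linearization of BSDEs \cite{EPQ}. For scalar schemes, it is used in \cite{CRq,Li} under conditions that make the resulting weights positive. We impose no sign and take their $L^1$ norm instead.
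\item The difficulty in (ii) is that the worst linearization depends on time and on $\omega$, while $f$ may not. Moreover, finitely many values that satisfy $(Hfmy)$ and $(HfLy)$ pairwise need not extend to a function with both properties \cite{RTBG}. We get around this by perturbing a reference solution whose position encodes the past.
\end{enumerate}
\end{Remark}

We need a lemma to prescribe derivatives at isolated points. It relies on a standard logarithmic cut-off.

\begin{Lemma}\label{le glue}
Let $\cM$ be a convex set of linear maps from $\R^N$ to $\R^m$, with an interior point $M_*$. Let $(x_j)$ be distinct nonzero points of $\R^N$ with no accumulation point, and let $M_j\in\cM$, $\varepsilon_j\in(0,1)$. There is a $C^\infty$ map $f$ such that $f(0)=0$, $Df\in\cM$ everywhere and, for each $j$ and all small enough $x$,
\[
f(x_j+x)=M_*x_j+\big((1-\varepsilon_j)M_j+\varepsilon_jM_*\big)x .
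\]
\end{Lemma}

\begin{proof}
Let $\cM$ contain the closed ball of centre $M_*$ and radius $r>0$. Choose $r_j\in(0,1]$ so that the closed balls of centre $x_j$ and radius $r_j$ are disjoint and avoid $0$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Set $\chi_j(t)=(1-\varepsilon_j)\chi(\eta_j\log(t/r_j))$, with $\eta_j>0$ so small that $t|\frac{\ud}{\ud t}\chi_j(t)|\,\|M_j-M_*\|\le\varepsilon_jr$ for all $t>0$. Define
\[
f(x)=M_*x+\sum_j\chi_j(|x-x_j|)(M_j-M_*)(x-x_j).
\]
The sum is locally finite, and $f$ has the required form near $x_j$. Outside the balls, $Df=M_*$. In the $j$-th ball, $Df=\chi_jM_j+(1-\chi_j)M_*+R$ with $\|R\|\le\varepsilon_jr\le(1-\chi_j)r$. This is a convex combination of $M_j$ and $M_*+R/(1-\chi_j)\in\cM$.
\end{proof}

We shall also use the convex set of $m\times m$ matrices
\[
\cA=\{A:\ \|A\|\le K,\ x\cdot Ax\le-l|x|^2\text{ for all }x\}.
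\]
It has the following property:
\begin{equation}\label{eq matrix}
\text{for every unit vector $u$ and every $v\in D_u$, there is $A\in\cA$ with $A'u=v$.}
\end{equation}
Indeed, write $v=-\alpha u+r$ with $r\perp u$ and $\alpha\ge l$, and take $A'=-\alpha I+ru'-ur'$. The skew part has norm $|r|$, so $\|A\|^2=\alpha^2+|r|^2=|v|^2$.

\begin{proof}[Proof of Theorem \ref{th main}(i)]
Fix $i$, and write $h=h_i$, $\delta Y=Y-\tY$, $\delta Z=Z-\tZ$. Choose an $\cF_i$-measurable unit vector $u$ and an $\cF_i$-measurable matrix $B$ with $|B|\le L$ such that
\[
|\delta Y_i|=u\cdot\delta Y_i,\qquad
L|\delta Z_i|=\langle B,\delta Z_i\rangle=\E_i[\delta Y_{i+1}\cdot BH_i].
\]
Let $w=f(Y_{i+1},Z_i)-f(\tY_{i+1},Z_i)$. We take the scalar product of $u$ with the equation for $\delta Y_i$. Using $(Hfmy)$ in the implicit term and $(HfLz)$ in both terms, we get
\begin{equation}\label{eq one step}
(1+\theta hl)|\delta Y_i|\le\E_i\big[u\cdot\delta Y_{i+1}+\bt h\,u\cdot w+\delta Y_{i+1}\cdot hBH_i\big].
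\end{equation}
We claim that, for each $\omega$, $u\cdot w=v\cdot\delta Y_{i+1}$ for some $v\in D_u$. This is clear if $x:=\delta Y_{i+1}$ vanishes. Otherwise, let $S$ be a symmetric orthogonal matrix that exchanges $u$ and $x/|x|$, and set $v=Sw/|x|$. Then $|v|\le K$ by $(HfLy)$, $v\cdot u=w\cdot x/|x|^2\le-l$ by $(Hfmy)$, and $v\cdot x=w\cdot u$. This proves the claim.

The integrand in \eqref{eq one step} is thus at most $|\delta Y_{i+1}|\Psi_{h,u}(hBH_i)$, and
\begin{equation}\label{eq one step 2}
(1+\theta hl)|\delta Y_i|\le\|\delta Y_{i+1}\|_\infty\,\E_i\big[\Psi_{h,u}(hBH_i)\big].
\end{equation}
Since $H_i$ is independent of $\cF_i$, we obtain $\|\delta Y_i\|_\infty\le\rho(h_i,H_i)\|\delta Y_{i+1}\|_\infty$, and \eqref{eq main} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th main}(ii)]
If $\theta=1$, then $\rho$ does not depend on $K$, so we may always assume $K<\infty$. Let $\cM$ be the set of linear maps $(y,z)\mapsto Ay+\Gamma z$ with $A\in\cA$ and $\|\Gamma\|\le L$. We write them as pairs $(A,\Gamma)$. A smooth function $f$ with $f(0,0)=0$ and $Df\in\cM$ belongs to $\cC$. Fix $\gamma\in(l,K)$ such that $\bt h_i\gamma\ne1$ for all $i$. Then $M_*=(-\gamma I,0)$ is an interior point of $\cM$. We write $\rho_i=\rho(h_i,H_i)$.

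\medskip
\noindent\emph{Step 1. An almost extremal linear scheme on a finite tree.}
Fix $n\ge1$ and $\eta>0$. For $i<n$, let $B_i$ attain the maximum in \eqref{eq rho} for $(h_i,H_i)$ and $u=e_1$. Let $\bar H_i$ be the conditional expectation of $H_i$ given the cell containing $H_i$ in a finite Borel partition of $\R^d$. It takes finitely many values, and $\E[H_i|\bar H_i]=\bar H_i$. We choose the partitions so that $\bar H_i$ is close to $H_i$ in $L^1$. We can then assume that $\bar H_i$ is not identically zero and that
\[
\prod_{i<n}\bar\rho_i>\prod_{i<n}\rho_i-\eta,\qquad\text{where }
\bar\rho_i=\frac{\E[\Psi_{h_i,e_1}(h_iB_i\bar H_i)]}{1+\theta h_il}.
\]
Let $\cG_i=\sigma(\bar H_0,\dots,\bar H_{i-1})$. The atoms of positive probability of $\cG_0,\dots,\cG_n$ are the nodes of a finite tree. Let $v_i\in D_{e_1}$ be a function of $\bar H_i$ that attains the maximum defining $\Psi_{h_i,e_1}(h_iB_i\bar H_i)$. Set $X_0=e_1$. Given $X_i$, choose a $\cG_i$-measurable orthogonal matrix $O_i$ with $X_i=|X_i|O_ie_1$, and set
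\[
X_{i+1}=\frac{|X_i|}{1+\theta h_il}\,O_i\big(e_1+\bt h_iv_i+h_iB_i\bar H_i\big).
\]
By independence, $\E|X_n|=\prod_{i<n}\bar\rho_i$.

By \eqref{eq matrix}, there is a $\cG_{i+1}$-measurable $A_i\in\cA$ with $A_i'O_ie_1=O_iv_i$. Define $\Gamma_iz=\langle O_iB_i,z\rangle O_ie_1$ and
\[
M_i^{\rm im}=(-lI,\Gamma_i)\in\cM,\qquad M_i^{\rm ex}=(A_i,\Gamma_i)\in\cM .
\]
Let $U_n$ be a $\cG_n$-measurable unit vector with $X_n\cdot U_n=|X_n|$, and solve
\begin{equation}\label{eq linear}
V_i=\E_i[U_{i+1}H_i'],\qquad
U_i=\E_i\big[U_{i+1}+\theta h_iM_i^{\rm im}(U_i,V_i)+\bt h_iM_i^{\rm ex}(U_{i+1},V_i)\big].
\end{equation}
By backward induction, $(U_i,V_i)$ is $\cG_i$-measurable and $V_i=\E_i[U_{i+1}\bar H_i']$. Taking the scalar product of \eqref{eq linear} with $X_i$ gives
\[
(1+\theta h_il)\,X_i\cdot U_i=|X_i|\,\E_i\big[U_{i+1}\cdot O_i(e_1+\bt h_iv_i+h_iB_i\bar H_i)\big],
\]
that is, $X_i\cdot U_i=\E_i[X_{i+1}\cdot U_{i+1}]$. Hence $e_1\cdot U_0=\E|X_n|$.

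Let $(U^\varepsilon,V^\varepsilon)$ solve \eqref{eq linear} with the same terminal value, but with each coefficient $M$ replaced by $(1-\varepsilon)M+\varepsilon M_*$. It depends continuously on $\varepsilon$. We fix $\varepsilon\in(0,1)$ such that
\begin{equation}\label{eq U eps}
|U_0^\varepsilon|>\prod_{i<n}\rho_i-\eta,\qquad |U_n^\varepsilon|=1 .
\end{equation}

\medskip
\noindent\emph{Step 2. A reference solution that separates the nodes.}
Choose a centered real function $w_i$ of $\bar H_i$ which is injective, never vanishes, and satisfies $\E[w_i\bar H_i]\ne0$. This is possible: $\bar H_i$ takes at least two values, so we only have to avoid finitely many proper subspaces of the space of centered functions. For positive $\cG_i$-measurable variables $\tau_i$, set
\[
\tY_0=0,\qquad
\tY_{i+1}=\frac{1+\theta h_i\gamma}{1-\bt h_i\gamma}\,\tY_i+\tau_iw_ie_1,\qquad
\tZ_i=\tau_i\,e_1\E[w_i\bar H_i]' .
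\]
This pair solves the scheme with driver $-\gamma y$. At a given node of level $i<n$, the values of $\tY_{i+1}$ at the children are distinct. If $\tau_i$ is large at this node, they also differ from $\tY_i$, and $|\tZ_i|$ is as large as we wish.

We carry out this construction for all $n\ge1$ and all $\eta\in\{1,\frac12,\frac13,\dots\}$, which gives countably many finite trees. We list their non-terminal nodes, parents before children, and choose the values of $\tau$ in this order. At each node we require the distinctness above, and that $|\tZ|$ be at least $1$ and exceed all its previous values by at least $1$. Mark the point $(\tY_i,\tZ_i)$ for each non-terminal node, and the point $(\tY_{i+1},\tZ_i)$ for each of its children. The marked points are distinct, nonzero, and have no accumulation point.

\medskip
\noindent\emph{Step 3. The driver.}
We apply Lemma \ref{le glue}. To $(\tY_i,\tZ_i)$ we attach the corresponding value of $M_i^{\rm im}$, and to $(\tY_{i+1},\tZ_i)$ that of $M_i^{\rm ex}$, each with the $\varepsilon$ of its tree. We obtain one smooth driver $f\in\cC$. It equals $-\gamma y$ at the marked points, so for each tree $(\tY,\tZ)$ solves the scheme with driver $f$. By the form of $f$ near the marked points, $(\tY+tU^\varepsilon,\tZ+tV^\varepsilon)$ also solves it when $t>0$ is small. By \eqref{eq U eps}, the terminal conditions of these two solutions are at distance $t$, while their values at time $0$ differ by more than $t(\prod_{i<n}\rho_i-\eta)$. We conclude by letting $\eta\to0$.
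\end{proof}

\begin{proof}[Proof of Theorem \ref{th main}(iii)]
The first assertion follows from (i) and (ii). For the second, it remains to find $f$ and $\xi$ with $n=1$, $|\xi|=1$ and $|Y_0|\ge\rho(h,H)$.

If $\theta=1$, let $B$ attain the maximum in \eqref{eq rho imp} and take $f(y,z)=-ly+\langle B,z\rangle e_1$. Then $(1+hl)\,e_1\cdot Y_0=\E[\xi\cdot(e_1+hBH_0)]$, and we take $\xi$ in the direction of $e_1+hBH_0$.

If $m=1$ and $\theta<1$, let $b$ attain the maximum in \eqref{eq rho uni} and take
\[
f(y,z)=F(y)+b\cdot z,\qquad F(y)=-\frac{K+l}2\,y+\frac{K-l}2\,|y|,\qquad \xi=\sgn(a+h\,b\cdot H_0),
\]
with $\sgn(0)=1$. We have $\xi+\bt hF(\xi)=a\xi+\bt h(K-l)/2$. The scheme therefore reads $Y_0-\theta hF(Y_0)=(1+\theta hl)\rho(h,H)$, and its solution is $Y_0=\rho(h,H)$.
\end{proof}

We now deduce the best contractivity condition that, like \eqref{eq CR multi}, uses only the covariance of $H$. We set $\mu=\sqrt{K^2-l^2}$. We call $H$ \emph{binomial} if its first coordinate $H^1$ has constant modulus.

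\begin{Corollary}\label{co multi}
\begin{enumerate}[(i)]
\item The scheme is contractive, and hence stable, if
\begin{equation}\label{eq moment}
\big(\sqrt c\,L+\bt\sqrt h\,\mu\big)^2\le2l+(2\theta-1)hl^2 .
\end{equation}
If $m\ge2$ and $H$ is binomial, \eqref{eq moment} is equivalent to $\rho(h,H)\le1$.
\item Let $m\ge2$ and $H=\zeta/\sqrt h$. If $L^2<2l$, the scheme is numerically stable. If $L^2>2l$, there is a linear driver in $\cC$ for which $\sup_{\|\xi\|_\infty\le1}|Y_0|$ grows exponentially with $n$, for all small $h$.
\item Let $m\ge2$, $H=\zeta/\sqrt h$ and $\theta=1$. Numerical stability and A-stability are both equivalent to $L^2\le2l$.
\end{enumerate}
\end{Corollary}

\begin{Remark}
For $\theta\in\{0,1\}$, condition \eqref{eq CR multi} implies \eqref{eq moment}, even after $\Lambda\ge dc$ is replaced by $c$. The proof of sufficiency applies directly to the conditional expectation in \eqref{eq one step 2}. It thus needs only the conditional version of \eqref{eq H} assumed in \cite{CR}, and it covers non-uniform grids.
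\end{Remark}

\begin{proof}[Proof of Corollary \ref{co multi}]
(i) Set $k=\bt h$, $s=L\sqrt{ch}$ and $R=\big((1-kl)^2+(s+k\mu)^2\big)^{1/2}$. Condition \eqref{eq moment} is equivalent to $R\le1+\theta hl$. Let $t=k\mu/(s+k\mu)$ and $\nu=t+(1-t)kl\ge0$. For $v\in D_{e_1}$ and $|B|\le L$,
\begin{align*}
|kv+\nu e_1|^2&\le k^2K^2-2\nu kl+\nu^2=k^2\mu^2+(\nu-kl)^2=t^2R^2,\\
\E|(1-\nu)e_1+hBH|^2&\le(1-\nu)^2+s^2=(1-t)^2R^2 .
\end{align*}
(The first line encloses $kD_{e_1}$ in a ball, as in the circle condition of \cite{DJ}.) The triangle and Cauchy--Schwarz inequalities give $(1+\theta hl)\rho\le R$. If $m\ge2$ and $H$ is binomial, equality is attained with $BH=LH^1e_2$ and $v=-le_1+\mu\sgn(H^1)e_2$.

(ii) If $L^2<2l$, then \eqref{eq moment} holds for small $h$. Assume that $L^2>2l$. Let $J=e_2e_1'-e_1e_2'$ and $f(y,z)=-ly+LJz^1$, where $z^1$ is the first column of $z$. We identify the span of $e_1,e_2$ with $\mathbb C$. For $\xi$ valued in this plane, the scheme reads
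\[
Y_i=\E_i[\lambda_iY_{i+1}],\qquad \lambda_i=\frac{1-\bt hl+\mathbf i\,hLH_i^1}{1+\theta hl}.
\]
The choice $\xi=\prod_{i<n}\bar\lambda_i/|\lambda_i|$ gives $Y_0=(\E|\lambda_0|)^n$. With $\alpha=1-\bt hl$, dominated convergence yields
\[
\frac1h\,\E\Big[\sqrt{\alpha^2+hL^2(\zeta^1)^2}-\alpha\Big]
=\E\bigg[\frac{L^2(\zeta^1)^2}{\sqrt{\alpha^2+hL^2(\zeta^1)^2}+\alpha}\bigg]\xrightarrow[h\to0]{}\frac{L^2}2 .
\]
Hence $\E|\lambda_0|=1+h(L^2/2-l)+o(h)$, which exceeds $1$ for small $h$.

(iii) If $L^2\le2l$, then \eqref{eq moment} holds for all $h$. The converse follows from (ii).
\end{proof}

\subsection{One-dimensional case}
When $m=1$, the criterion only involves the tails of $H$. Recall that $a=1-\bt h(K+l)/2$.

\begin{Corollary}\label{co uni}
Assume that $m=1$.
\begin{enumerate}[(i)]
\item Stability and contractivity are both equivalent to
\begin{equation}\label{eq uni}
2\max_{|b|\le L}\E\big[(h\,b\cdot H-a)^+\big]\le hl .
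\end{equation}
\item If $l=0$, this condition reads $h\big(\bt K/2+L\|H\|_\infty\big)\le1$.
\item If $l>0$ and $H=\zeta/\sqrt h$, the scheme is numerically stable, whatever $K$, $L$ and the law of $\zeta$.
\item If $\theta=1$ and \eqref{eq uni} fails, there is a linear driver in $\cC$ for which $\sup_{\|\xi\|_\infty\le1}|Y_0|=\rho(h,H)^n$ for all $n$, and this tends to infinity.
\end{enumerate}
\end{Corollary}

\begin{Remark}
By (ii), condition \eqref{eq CR uni} is optimal when $\theta=1$ and $l=0$. By (iii), the boundedness of $H$ that it imposes is not needed when $l>0$. Part (ii) also covers the case $\theta=0$, $l=0$, which is excluded in \cite{CR}.
\end{Remark}

\begin{proof}[Proof of Corollary \ref{co uni}]
Since $H$ is centered, $\E|a-h\,b\cdot H|=a+2\E(h\,b\cdot H-a)^+$. By \eqref{eq rho uni},
\[
(1+\theta hl)\rho=1-\bt hl+2\max_{|b|\le L}\E(h\,b\cdot H-a)^+ ,
\]
and (i) follows from Theorem \ref{th main}(iii). If $l=0$, \eqref{eq uni} says that $h\,b\cdot H\le a$ almost surely for each $|b|\le L$. This means $hL\|H\|_\infty\le a$, which is (ii).

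For (iii), take $h$ so small that $a\ge\frac12$. The left side of \eqref{eq uni} is then at most $4hL^2\,\E[|\zeta|^2\mathbf 1_{\{2L\sqrt h|\zeta|>1\}}]=o(h)$.

For (iv), let $b$ attain the maximum in \eqref{eq rho uni} and take $f(y,z)=-ly+b\cdot z$. Then $Y_0=(1+hl)^{-n}\E[X_n\xi]$ with $X_n=\prod_{i<n}(1+h\,b\cdot H_i)$, and the supremum is attained at $\xi=\sgn(X_n)$.
\end{proof}

\subsection{The multidimensional pseudo-explicit scheme}\label{subse explicit}
One may ask whether $\rho\le1$ is also necessary for stability when $\theta=0$ and $m\ge2$. The next result shows that it is not. For $hK<1$, we set
\[
s=L\sqrt{ch},\qquad q=\sqrt{1-2hl+h^2K^2},\qquad \sigma=q\sqrt{1+\frac{s^2}{(1-hK)^2}}\, .
\]

\begin{Proposition}\label{pr explicit}
Assume that $\theta=0$, $m\geq2$ and $hK<1$.
\begin{enumerate}[(i)]
\item For all $f\in\cC$, $\|Y_i\|_\infty\le\sigma\|Y_{i+1}\|_\infty$. The scheme is therefore stable if
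\begin{equation}\label{eq explicit}
cL^2\le(2l-hK^2)\,(1-hK)^2/q^2 .
\end{equation}
\item If $H$ is binomial, stability requires $cL^2\le2l-hK^2$.
\item Let $H$ be binomial and $m\ge3$, and let $h\to0$ with $c,l,K,L$ fixed. There are $f\in\cC$ and $\xi$, depending on $h$, such that $n=1$, $|\xi|=1$ and $|Y_0|^2=\sigma^2+O(h^{5/2})$.
\end{enumerate}
\end{Proposition}

\begin{Remark}
For binomial weights,
\begin{align*}
\rho^2&=1+(cL^2-2l)h+2\sqrt c\,L\mu\,h^{3/2}+K^2h^2,\\
\sigma^2&=1+(cL^2-2l)h+\big(K^2+2(K-l)cL^2\big)h^2+O(h^3).
\end{align*}
The term in $h^{3/2}$ cannot be avoided for differences of solutions, but it is absent for the solutions themselves. For example, if $c=l=1$, $K=2$, $L^2=1.8$ and $h=0.01$, then \eqref{eq explicit} holds and \eqref{eq moment} fails. The scheme is stable but not contractive.
\end{Remark}

\begin{proof}[Proof of Proposition \ref{pr explicit}]
(i) We work conditionally on $\cF_i$, and write $\Var_i(X)=\E_i|X-\E_iX|^2$ and $S^2=\Var_i(Y_{i+1})$. The map $\Theta(y)=y+h(f(y,Z_i)-f(0,Z_i))$ satisfies
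\[
|\Theta(y)|\le q|y|,\qquad |\Theta(y)-\Theta(\tilde y)|\ge(1-hK)|y-\tilde y| .
\]
A variance is half the mean square distance between two independent copies. It follows that $\Var_i(\Theta(Y_{i+1}))\ge(1-hK)^2S^2$, and so
\[
|\E_i\Theta(Y_{i+1})|^2+(1-hK)^2S^2\le\E_i|\Theta(Y_{i+1})|^2\le q^2\|Y_{i+1}\|_\infty^2 .
\]
For a suitable $\cF_i$-measurable $B$ with $|B|\le L$, we also have
\[
h|f(0,Z_i)|\le hL|Z_i|=\E_i[(Y_{i+1}-\E_iY_{i+1})\cdot hBH_i]\le sS .
\]
Thus $|Y_i|\le|\E_i\Theta(Y_{i+1})|+sS\le\sigma\|Y_{i+1}\|_\infty$, by the Cauchy--Schwarz inequality in $\R^2$. Condition \eqref{eq explicit} is $\sigma\le1$.

(ii) Let $\epsilon=\sgn(H_0^1)$, so that $hLH_0^1=s\epsilon$. Let $v=-le_1+\mu e_2$, for which $|e_1+hv|=q$. Take $A\in\cA$ with $A'e_1=v$, a unit vector $r\perp e_1+hv$, and $f(y,z)=Ay+L(r\cdot z^1)e_1$. For $n=1$, we get $e_1\cdot Y_0=\E[\xi\cdot(e_1+hv+s\epsilon r)]$. This equals $\sqrt{q^2+s^2}$ for a suitable $\xi$ with $|\xi|=1$. Stability thus requires $q^2+s^2\le1$, which is the stated condition.

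(iii) Let $\kappa=K-l$ and $\beta=1-3s$, with $h$ so small that $\beta\ge0$. With $J=e_2e_1'-e_1e_2'$, define
\[
F(y)=-ly-\beta\mu Jy-\beta\kappa\big[(s^2y_1-2s|y_3|)e_1+y_3e_3\big].
\]
The map $F$ is continuous. On the half-space $\pm y_3>0$, $-F$ is linear with matrix
\[
\big[lI+\beta(\mu J+\kappa e_3e_3')\big]+\beta\kappa\big[s^2e_1e_1'\mp2s\,e_1e_3'\big].
\]
Its symmetric part is $lI+\beta\kappa(se_1\mp e_3)(se_1\mp e_3)'\ge lI$. The first bracket has norm $l$ for $\beta=0$ and $K$ for $\beta=1$, so by convexity its norm is at most $K-3s\kappa$. The second term has norm at most $3s\kappa$. Hence $f(y,z)=F(y)+Lz_{31}u$ belongs to $\cC$ for every unit vector $u$.

Take $\xi=(e_1+s\epsilon e_3)/\sqrt{1+s^2}$. Then
\[
Y_0=\frac{P+s^2u}{\sqrt{1+s^2}},\qquad P=(1-hl+h\beta\kappa s^2)e_1-h\beta\mu e_2 .
\]
We have $|P|^2=q^2+2h\kappa s^2+O(h^{5/2})$ and $|P|=1+O(h)$. With $u=P/|P|$, this gives
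\[
|Y_0|^2=|P|^2+s^2-\frac{s^2(|P|-1)^2}{1+s^2}=q^2+s^2+2h\kappa s^2+O(h^{5/2}).
\]
Finally, $q^2=(1-hK)^2+2h\kappa$, so that $\sigma^2=q^2+s^2+2h\kappa s^2/(1-hK)^2$. The two expressions agree up to $O(h^{5/2})$.
\end{proof}

\section{Stability analysis for Brownian increments}

In this section $H=G/\sqrt h$, where $G$ is a standard Gaussian vector in $\R^d$, and $s=L\sqrt h$. This is the setting of the Von Neumann analysis in \cite{CR}. We denote by $\varphi$ the standard normal density and set $Q(x)=\int_x^\infty\varphi$.

\subsection{One-dimensional case}
Let $p=l/L^2$ and $\psi(x)=2x\varphi(x)-2x^2Q(x)$. Let $x^*$ be the unique positive solution of $2xQ(x)=\varphi(x)$, and set $p^*=x^*\varphi(x^*)$. Numerically, $x^*\simeq0.612$ and $p^*\simeq0.2025$.

\begin{Proposition}\label{pr gauss uni}
Let $m=1$ and $d\geq1$. The scheme is stable if and only if
\[
2s\,\varphi(a/s)-2a\,Q(a/s)\le hl .
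\]
For the implicit scheme, there are three cases.
\begin{enumerate}[(i)]
\item If $p\ge p^*$, the scheme is A-stable.
\item If $0<p<p^*$, the equation $\psi(x)=p$ has two positive roots $x_-<x_+$. The scheme is unstable exactly when $x_+^{-2}<L^2h<x_-^{-2}$. Moreover, $x_+^2\sim2\log(1/p)$ as $p\to0$.
\item If $p=0$, the scheme is unstable for every $h>0$.
\end{enumerate}
\end{Proposition}

\begin{Remark}
Condition \eqref{eq CR multi} gives A-stability for $p\ge d/2$. For $d=1$, Von Neumann A-stability holds if and only if $p\ge\tilde p\simeq0.1034$, see \cite[Section 3.1]{CR}. The true threshold lies strictly between the two and does not depend on $d$. When $l/L^2$ is small, instability starts at $h\sim1/(2L^2\log(L^2/l))$, while Fourier modes detect nothing below $h=1/L^2$.
\end{Remark}

\begin{proof}[Proof of Proposition \ref{pr gauss uni}]
The function $t\mapsto\E(tG_1-a)^+=t\varphi(a/t)-aQ(a/t)$ is nondecreasing on $(0,\infty)$. The first assertion thus follows from \eqref{eq uni}. If $\theta=1$, then $a=1$, and after division by $s^2$ the condition becomes $\psi(1/s)\le p$.

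The derivative of $\psi$ is $2(\varphi(x)-2xQ(x))$. The ratio
\[
\frac{xQ(x)}{\varphi(x)}=\int_0^\infty\exp\Big(-t-\frac{t^2}{2x^2}\Big)\ud t
\]
increases strictly from $0$ to $1$. Hence $x^*$ is well defined, and $\psi$ increases on $(0,x^*)$ from $0$ to $\psi(x^*)=p^*$, then decreases. The same formula shows that $\psi>0$ and that $\psi(x)\sim2\varphi(x)/x$ at infinity. The three cases follow.
\end{proof}

\subsection{Multidimensional case}
For the implicit scheme, the maximum over matrices in \eqref{eq rho imp} reduces to at most one scalar parameter. Below, $\chi_k^2$ is a chi-square variable with $k$ degrees of freedom, independent of $G_1$.

\begin{Proposition}\label{pr gauss multi}
Let $m\ge2$ and $\theta=1$. Then $(1+hl)\rho(h,H)$ is equal to
\[
\E\sqrt{1+\frac{s^2}d\chi^2_d}\quad\text{if }d<m,\qquad
\max_{0\le\tau\le s^2/m}\E\sqrt{(1+\sqrt\tau\,G_1)^2+\frac{s^2-\tau}{m-1}\chi^2_{m-1}}\quad\text{if }d\ge m .
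\]
The scheme is stable if and only if this quantity is at most $1+hl$.
\end{Proposition}

\begin{proof}
The vector $N=hBH$ is a centered Gaussian vector. As $B$ varies, its covariance $\Sigma$ ranges over the nonnegative symmetric matrices of trace at most $s^2$ and rank at most $d$. Let $\tau=\tau_1\le\dots\le\tau_m$ be the eigenvalues of $\Sigma$. For $t>0$,
\begin{align*}
\E\exp(-t|e_1+N|^2)&=\det(I+2t\Sigma)^{-1/2}\exp\big(-t\,e_1'(I+2t\Sigma)^{-1}e_1\big)\\
&\ge(1+2t\tau)^{-1/2}\exp\Big(-\frac t{1+2t\tau}\Big)\prod_{k=2}^m(1+2t\tau_k)^{-1/2}.
\end{align*}
At most $r=\min(d,m-1)$ of $\tau_2,\dots,\tau_m$ are nonzero. By the arithmetic-geometric mean inequality, the last product is at least $(1+2t(s^2-\tau)/r)^{-r/2}$. The resulting lower bound is attained, for all $t$ at once, by the diagonal covariance whose entries are $\tau$, then $(s^2-\tau)/r$ repeated $r$ times, then zeros. This covariance is admissible, because $\tau=0$ when $d<m$. In all cases $\tau\le s^2/m$. The formula follows from
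\[
\sqrt x=\frac1{2\sqrt\pi}\int_0^\infty\big(1-\exp(-tx)\big)t^{-3/2}\,\ud t,
\]
and the last assertion from Theorem \ref{th main}(iii).
\end{proof}

\section{Illustration: the trinomial tree}

The experiments in \cite[Section 4]{CR} use $m=d=1$ and $H=\zeta/\sqrt h$, where $\zeta=\pm\sqrt3$ with probability $\frac16$ each and $\zeta=0$ otherwise. For $\theta=1$, condition \eqref{eq CR uni} then reads $3L^2h\le1$. We compute the exact stability regions. They concern all bounded terminal conditions, whereas the experiments use a single one.

\subsection{Linear drivers}
For this tree, the criterion \eqref{eq uni} becomes
\[
2\max(-a,0)+\tfrac13\big(L\sqrt{3h}-|a|\big)^+\le hl .
\]
In particular, the implicit scheme is stable if and only if
\[
L\sqrt{3h}\le1+3hl ,
\]
and it is A-stable if and only if $L^2\le4l$. By the proof of Corollary \ref{co uni}(iv), the same conditions are exact for each of the linear drivers $f(y,z)=-ly\pm Lz$, and their violation leads to exponential growth.

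\subsection{Nonlinear drivers}
For $f(z)=b|z|$ and $f(z)=\arctan(bz)$, the simulations of \cite{CR} suggest that $3b^2h\le1$ is also necessary. We confirm this by characterizing stability for each individual driver that depends only on $z$. The result holds for any $d$ and any law of $H$.

Let $C$ be the closed convex hull of the support of $H$. By \eqref{eq H}, it contains $0$ in its interior. Let $j(z)=\inf\{t>0:z\in tC\}$ be its gauge.

\begin{Proposition}\label{pr fixed}
Let $m=1$ and let $f=f(z)$ be Lipschitz with $f(0)=0$. The scheme is stable for $f$ if and only if
\begin{equation}\label{eq gauge}
-j(z)\le hf(z)\le j(-z)\qquad\text{for all }z\in\R^d .
\end{equation}
If \eqref{eq gauge} fails, there are $R,\delta>0$ such that, for every $n$, some $\xi$ with $\|\xi\|_\infty\le R$ gives $|Y_0|=R+n\delta$.
\end{Proposition}

\begin{Remark}
\begin{enumerate}[(i)]
\item For the trinomial tree, \eqref{eq gauge} reads $\sqrt{3h}\,|f(z)|\le|z|$. For each of the drivers $bz$, $b|z|$ and $\arctan(bz)$, the scheme is therefore stable if and only if $3b^2h\le1$.
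\item For Brownian increments, $j=0$. The only stable driver of the form $f(z)$ is then $f=0$, whatever the step.
\item The sufficiency part is close to the known comparison theorems for backward stochastic difference equations \cite{CE,CS,FSS}.
\end{enumerate}
\end{Remark}

\begin{proof}[Proof of Proposition \ref{pr fixed}]
Replacing $(Y,Z,f)$ by $(-Y,-Z,-f(-\,\cdot))$ exchanges the two inequalities in \eqref{eq gauge}. It is thus enough to relate the second one to upper bounds on $Y$.

Assume \eqref{eq gauge}, and suppose that $U:=R-Y_{i+1}\ge0$ for a constant $R$. The gauge is sublinear, and $j(H_i)\le1$ almost surely. By Jensen's inequality, $j(-Z_i)=j(\E_i[UH_i])\le\E_iU$. Hence $Y_i=R-\E_iU+hf(Z_i)\le R$, and stability follows by induction.

Assume now that $j(-z)<t<hf(z)$ for some $z$ and $t$. Then $-z/t$ lies in the interior of $C$. Consider the points $\E[u(H)H]$, where $u\ge0$ is bounded and $\E u(H)=1$. They form a convex set. Its closure contains the support of $H$, as one sees by taking normalized indicators of small balls. This set therefore contains the interior of $C$. So there is a bounded function $u\ge0$ with $\E u(H)=t$ and $\E[u(H)H]=-z$.

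Set $\delta=hf(z)-t$ and $R=(\delta+\sup u)/2$. Define, forward in time,
\[
Y_0=R+n\delta,\qquad Y_{i+1}=Y_i-\big(\delta+u(H_i)\big)\mathbf 1_{\{Y_i>R\}} .
\]
On $\{Y_i>R\}$, we have $Z_i=z$ and $\E_iY_{i+1}+hf(Z_i)=Y_i$. On the complement, $Z_i=0$ and $Y_{i+1}=Y_i$. Thus $Y$ solves the scheme with $\xi=Y_n$. While it is above $R$, it decreases at each step by at least $\delta$ and at most $2R$, and afterwards it is constant. Hence $|\xi|\le R$.
\end{proof}

\end{document}
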